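\documentclass{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ulZ}{\underline{\Z}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\QN}{\underline{\mathcal{N}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\infl}[1]{\langle #1\rangle}
\newcommand{\MUR}{\mathrm{MU}\mathbb{R}}
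\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MO}{\mathrm{MO}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}

\begin{document}

\title[The Quaternionic Zero Slice via Isotropy Separation]{The Zero Slice of Quaternionic Real Bordism via Isotropy Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillou, Keyes, and Mehrle determined the zero slice of $N_{C_2}^{Q_8}\MUR$ by computing an ideal in the Burnside Tambara functor. We give a short proof of their theorem from the isotropy separation sequence, the unoriented bordism groups $\pi_0\MO=\F_2$ and $\pi_1\MO=0$, and an order three automorphism of $Q_8$. The same argument recovers their computation of a bigraded part of the homotopy of this slice.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite subgroups of the Morava stabilizer groups give computable approximations to the $K(n)$-local sphere. At the prime $2$, these can be approached through norms of the Real bordism spectrum $\MUR$. For cyclic $2$-groups, the slices of these norms were determined by Hill, Hopkins, and Ravenel \cite{HHR}. When $n\equiv 2 \pmod 4$, the stabilizer group also contains the quaternion group \cite{Hewett}, which leads one to ask for the slices of $N_{C_2}^{Q_8}\MUR$.

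The zero slice was found by Guillou, Keyes, and Mehrle \cite{GKM26}. In the regular slice filtration \cite{USlice}, the zero slice of a $G$-spectrum $Y$ is $H\upi_0Y$. Moreover, $\upi_0N_L^GY\cong N_L^G\upi_0Y$ for every connective $L$-spectrum $Y$ \cite[Corollary~3.2]{UNorm}, and $\upi_0\MUR=\ulZ$. It is therefore the same problem to compute the zero slice and to compute either side of
\begin{equation}\label{eq:N}
\QN\coloneqq\upi_0N_{C_2}^{Q_8}\MUR\;\cong\;N_{C_2}^{Q_8}\ulZ .
\end{equation}

\begin{maintheorem}[\cite{GKM26}]\label{thm:A}
The Mackey functor $\QN\cong N_{C_2}^{Q_8}\ulZ$ has the Lewis diagram shown in Figure~\ref{fig:N}, and $H\QN$ is the zero slice of $N_{C_2}^{Q_8}\MUR$.
\end{maintheorem}

\begin{figure}[ht]
\[
\begin{tikzcd}[row sep=2.6em]
& \Z\oplus\F_2^2 \ar[dl,"p"'] \ar[d,"p"] \ar[dr,"p"] & \\
\Z \ar[dr,"1"'] & \Z \ar[d,"1"] & \Z \ar[dl,"1"] \\
& \Z \ar[d,"1"] & \\
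& \Z &
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[row sep=2.6em]
& \Z\oplus\F_2^2 & \\
\Z \ar[ur,"{(2,1,0)}"] & \Z \ar[u,"{(2,1,1)}" description] & \Z \ar[ul,"{(2,0,1)}"'] \\
& \Z \ar[ul,"2"] \ar[u,"2"'] \ar[ur,"2"'] & \\
& \Z \ar[u,"2"'] &
\end{tikzcd}
\]
\caption{Restrictions (left) and transfers (right) in $\QN$. The map $p$ is the projection to $\Z$, and all Weyl actions are trivial.}
\label{fig:N}
\end{figure}

The proof in \cite{GKM26}, following the method of \cite{GKM25}, works on the right side of \eqref{eq:N}. It passes to Tambara functors and presents the norm as a quotient of the Burnside functor by a Tambara ideal. It then finds generators for that ideal using a theorem of Nakaoka \cite{Nakaoka}, evaluates them in the Burnside rings of $C_4$ and $Q_8$, and solves the resulting relations.

We work on the left side of \eqref{eq:N}, where none of these steps is needed. The geometric fixed points of $N_{C_2}^{Q_8}\MUR$ are $\MO$. Since $\pi_0\MO=\F_2$, the transfers span a subgroup of index two in $\QN(Q_8/Q_8)$. Since $\pi_1\MO=0$, they satisfy only the relations that come from proper subgroups. Hence they span the abelian group
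\[
\Z\{t_I,t_J,t_K\}/(2t_I=2t_J=2t_K)\;\cong\;\Z\oplus\F_2^2,
\]
with one generator for each subgroup of order four. The symmetry among these three subgroups finishes the computation. The Tambara structure plays no role in the proof, and we recover it afterwards in Corollary~\ref{cor:tambara}.

\begin{remark}
Isotropy separation is a standard way to study norms. It is used throughout \cite{HHR}, and it is applied to $\upi_0$ of norms from the trivial group in \cite[Section~5]{DMPR} and \cite{Read}. The values of $\QN$ at proper subgroups also follow from \cite{HHR}, as noted in \cite{GKM26}; we prove them directly so as not to rely on the Slice Theorem. Our contribution is the observation that $\pi_1\MO=0$ and symmetry settle the remaining level.
\end{remark}

The description of the transfers also gives the second theorem of \cite{GKM26}. Write $\infl{A}$ for the Mackey functor with value $A$ at $Q_8/Q_8$ and zero elsewhere, and $\phi_{IJK}^*\underline f$ for the one with value $\F_2$ at each of the three orbits of size two and zero elsewhere.

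\begin{maintheorem}[\cite{GKM26}]\label{thm:B}
Let $\orho$ be the reduced real regular representation of $Q_8$. For $n\neq0,1$ and all $k\in\Z$, the augmentation $\QN\to\ulZ$ induces an isomorphism $\upi_{n+k\orho}H\QN\cong\upi_{n+k\orho}H\ulZ$. In the remaining degrees,
\[
\upi_{k\orho}H\QN\cong
\begin{cases}
\infl{\F_2}^2 & k>0\\
\QN & k=0\\
\infl{\F_2} & k<0,
\end{cases}
\qquad\qquad
\upi_{1+k\orho}H\QN\cong
\begin{cases}
\phi_{IJK}^*\underline f & k=-1\\
0 & k\neq-1.
\end{cases}
\]
\end{maintheorem}

The Mackey functors $\upi_{n+k\orho}H\ulZ$ can be found in \cite[Section~4]{GS}, although our proof does not use that computation.

\subsection*{Conventions}
\begin{itemize}
\item The subgroups of $Q=Q_8$ are $e$, the center $C=C_2$, the cyclic groups $I,J,K$ of order four, and $Q$. All are normal, and all but $e$ contain $C$. In Figure~\ref{fig:N}, the levels $I,J,K$ appear in that order.
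\item Equivariant spectra are genuine, and $Y$ is \emph{connective} if $\upi_nY=0$ for $n<0$. Geometric fixed points are denoted $\Phi^G$.
\item Slices are regular slices, as they are implicitly in \cite{GKM26}.
\end{itemize}

\section{The Zeroth Homotopy of the Quaternionic Norm}

Put $X=N_C^Q\MUR$ and $R_G=\pi_0^GX=\QN(Q/G)$ for $G\le Q$. We use the following foundational facts, for which see \cite[Section~2, Section~5, and Appendix~B]{HHR}.
\begin{enumerate}[(a)]
\item $\MUR$ is a connective commutative $C$-ring spectrum with underlying spectrum $\MU$, and $\Phi^C\MUR\simeq\MO$.
\item The norm preserves connective spectra. On commutative ring spectra it is left adjoint to restriction.
\item For $C\le G\le Q$, the restriction of $N_C^QY$ to $G$ is $(N_C^GY)^{\wedge[Q:G]}$. This is the double coset formula for the central subgroup $C$.
\item $\Phi^G$ preserves smash products, and $\Phi^GN_C^GY\simeq\Phi^CY$ \cite[Proposition~2.57]{HHR}.
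\end{enumerate}
Thus $X$ is a connective commutative ring spectrum with $R_e=\pi_0\MU^{\wedge4}=\Z$ and
\begin{equation}\label{eq:phi}
\Phi^GX\simeq\MO^{\wedge[Q:G]}\qquad\text{for } e\neq G\le Q.
\end{equation}
By Thom's identification of $\pi_*\MO$ with unoriented bordism \cite{Thom}, we have $\pi_0\MO=\F_2$ and, since the circle bounds, $\pi_1\MO=0$.

Next we recall the form that isotropy separation takes in degree zero. Let $G$ be a finite group, $Y$ a connective $G$-spectrum, and $B$ a $G$-CW complex. The fiber of $Y\to H\upi_0Y$ is $0$-connected, so $\pi_0^G(B_+\wedge Y)$ is the Bredon homology group $H_0^G(B;\upi_0Y)$. Bredon chains are the tensor product, over the orbit category, of the cellular chains of the spaces $B^L$ with the coefficients. Tensor products are right exact, so
\begin{equation}\label{eq:H0}
\pi_0^G(B_+\wedge Y)\cong
\Bigl(\bigoplus_{L\le G}\Z[\pi_0B^L]\otimes\pi_0^LY\Bigr)\Big/\bigl(f^*b\otimes y=b\otimes f_*y\bigr).
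\end{equation}
Here $f$ runs over maps of $G$-orbits, and $f_*$ is the associated composite of a transfer and a conjugation.

Take $B=E\cP$, whose $L$-fixed points are contractible for proper $L$ and empty for $L=G$. Then \eqref{eq:H0} becomes
\begin{equation}\label{eq:T}
T_GY\coloneqq\Bigl(\bigoplus_{L\lneq G}\pi_0^LY\Bigr)\Big/\bigl(y=f_*y\bigr),
\end{equation}
where the relations come from transfers and conjugations between proper subgroups. By definition, $\Phi^GY$ is the cofiber of $(E\cP_+\wedge Y)^G\to Y^G$. We obtain the exact sequence
\begin{equation}\label{eq:iso}
\pi_1\Phi^GY\longrightarrow T_GY\xrightarrow{\ \tr\ }\pi_0^GY\longrightarrow\pi_0\Phi^GY\longrightarrow0 .
\end{equation}

\subsection{The Mackey Functor}

Let $e\neq G\le Q$. By Frobenius reciprocity, the image of $T_GX\to R_G$ is an ideal, the \emph{transfer ideal}. It has index two by \eqref{eq:iso}, because $\pi_0\Phi^GX=\F_2$ by \eqref{eq:phi}. In particular, it contains $2$, and its other coset is the coset of $1$.

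\begin{proposition}\label{prop:proper}
For every proper subgroup $G$ of $Q$, the ring $R_G$ is $\Z$. Between proper subgroups, restrictions and conjugations are the identity, and transfers are multiplication by the index.
\end{proposition}

\begin{proof}
We induct on $|G|$, starting from $R_e=\Z$. A nontrivial proper subgroup $G$ is cyclic and has a unique maximal subgroup $L$, of index two. Since $R_L=\Z$, the transfer ideal of $R_G$ consists of the integer multiples of $t=\tr_L^G(1)$. Hence $2=mt$ for some $m\in\Z$. Restricting to $R_e$ gives $2=2m$, so $t=2$. The two cosets of the transfer ideal are now the even and the odd multiples of $1$, and $1$ has infinite order because it does in $R_e$. Thus $R_G=\Z$ and $\tr_L^G=2$. Restrictions and conjugations are ring maps, so they are the identity.
\end{proof}

For $L\le Q$, write $t_L=\tr_L^Q(1)\in R_Q$.

\begin{proposition}\label{prop:top}
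The kernel $V$ of $\res^Q_e\colon R_Q\to\Z$ is isomorphic to $\F_2^2$. Its nonzero elements are $u_L=t_L-2$ for $L\in\{I,J,K\}$.
\end{proposition}

\begin{proof}
Since $\pi_1\Phi^QX=\pi_1\MO=0$, the sequence \eqref{eq:iso} identifies the transfer ideal $T\subset R_Q$ with $T_QX$. By \eqref{eq:T} and Proposition~\ref{prop:proper}, this abelian group is presented by the generators $t_e,t_C,t_I,t_J,t_K$ and the relations
\[
t_e=2t_C,\qquad t_C=2t_I=2t_J=2t_K.
\]
That is,
\[
T=\Z\{t_I\}\oplus\F_2\{t_J-t_I,\ t_K-t_I\}.
\]
The restriction $\res^Q_e$ sends $t_I$ to $2$ and kills the torsion summand. It takes odd values on the other coset $1+T$, so its kernel $V$ is exactly that summand. In particular, $u_I,u_J,u_K$ are three distinct elements of $V\cong\F_2^2$.

It remains to see that none of them is zero. Let $\omega$ be the automorphism $i\mapsto j\mapsto k\mapsto i$ of $Q$. It is the identity on $C$, so the adjunction in (b) gives an isomorphism of ring spectra $\omega^*X\cong X$. The resulting ring automorphism of $R_Q$ permutes $t_I,t_J,t_K$ cyclically, and hence also $u_I,u_J,u_K$. If one $u_L$ were zero, all three would be, contradicting their distinctness.
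\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:proper} gives Figure~\ref{fig:N} below the top level. By Proposition~\ref{prop:top}, we have $R_Q=\Z\{1\}\oplus\F_2\{u_I,u_K\}$ and $u_J=u_I+u_K$. The restrictions from $R_Q$ send $1$ to $1$ and kill torsion. The transfers into $R_Q$ are determined by
\[
t_I=2+u_I,\qquad t_J=2+u_I+u_K,\qquad t_K=2+u_K.
\]
This is Figure~\ref{fig:N}, and the zero slice of $X$ is $H\upi_0X=H\QN$.
\end{proof}

\subsection{Comparison to the Tambara Norm}

The computation in \cite{GKM26} also describes $n_C^Q\ulZ$, where $n_C^Q$ is left adjoint to restriction of Tambara functors. Its underlying Mackey functor is $N_C^Q\ulZ$ \cite[Theorem~2.3.3]{Hoyer}, and the rest of its structure is then forced.

\begin{corollary}\label{cor:tambara}
Up to isomorphism, $n_C^Q\ulZ$ is the only Tambara functor with underlying Mackey functor $\QN$. Its value at $Q/L$ is the ring $\Z$ for proper $L$, and its value at $Q/Q$ is
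\[
\Z[u_I,u_K]/(u_I^2,\,u_K^2,\,u_Iu_K,\,2u_I,\,2u_K).
\]
The index two norms between proper subgroups are $a\mapsto a^2$, while $\nm_L^Q(a)=a^2+\binom a2u_L$ for $L\in\{I,J,K\}$.
\end{corollary}

\begin{proof}
Consider any Tambara structure on $\QN$. A ring with infinite cyclic additive group is additively generated by its unit, so the unit at $Q/Q$ is $\pm(1+v)$ for some $v\in V$. Since $2v=0$, there is an automorphism of the Mackey functor $\QN$ that sends $1\in R_Q$ to $1+v$ and fixes $V$ and the lower levels. Using it and the automorphism $-1$, we may assume that the unit is $1$ at every level.

For $L\in\{I,J,K\}$ and $w\in V$, Frobenius reciprocity gives $u_Lw=\tr_L^Q\res_L^Q(w)-2w=0$. This determines the rings. If $L$ has index two in $G$, the distributive law for Tambara functors reads $\nm_L^G(a+1)=\nm_L^G(a)+1+\tr_L^G(a)$. Starting from $\nm_L^G(0)=0$, it gives $\nm_L^G(a)=a+\binom a2\tr_L^G(1)$ for all $a\in\Z$. Now substitute $\tr_L^G(1)=2$ for proper $G$ and $\tr_L^Q(1)=2+u_L$.
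\end{proof}

\section{\texorpdfstring{$RO(Q_8)$}{RO(Q8)}-graded Homotopy of the Zero Slice}

As in \cite{GKM26}, we compare $H\QN$ to $H\ulZ$. Restriction to the trivial subgroup defines the augmentation $\QN\to\ulZ$, which is surjective with kernel $\infl{V}\cong\infl{\F_2}^2$. Hence there is a cofiber sequence
\begin{equation}\label{eq:cofiber}
H\infl V\longrightarrow H\QN\longrightarrow H\ulZ .
\end{equation}
The next statement and its argument are from \cite{GKM26}; we include them for completeness.

\begin{proposition}\label{prop:compare}
Let $W\in RO(Q)$. Then $\upi_WH\infl V$ is $\infl V$ if $\dim W^Q=0$ and is zero otherwise. Consequently, $\upi_WH\QN\to\upi_WH\ulZ$ is an isomorphism if $\dim W^Q\neq0,1$.
\end{proposition}

\begin{proof}
The spectrum $H\infl V$ is contractible on restriction to any proper subgroup. If $U$ is a representation with $U^Q=0$, then $S^U$ is obtained from $S^0$ by attaching cells with proper isotropy, so $\Sigma^UH\infl V\simeq H\infl V$. This proves the first claim, and the second follows from \eqref{eq:cofiber}.
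\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:compare} covers $n\neq0,1$, and the case $k=0$ is immediate.

Suppose that $k>0$. For $n\geq0$ and $G\le Q$, we have
\[
\pi^G_{n+k\orho}H\ulZ\cong\widetilde H^0(S^{n+k\orho}/G;\Z)=0,
\]
because the orbit space is connected. So \eqref{eq:cofiber} gives $\upi_{n+k\orho}H\QN\cong\upi_{n+k\orho}H\infl V$ for $n\ge0$. This is $\infl{\F_2}^2$ for $n=0$ and zero for $n=1$.

Suppose that $k=-m<0$, and let $B$ be the unit sphere of $m\orho$. For each $G\le Q$, the cofiber sequence $B_+\to S^0\to S^{m\orho}$ gives an exact sequence
\[
0\longrightarrow\pi^G_{1-m\orho}H\QN\longrightarrow\pi_0^G(B_+\wedge H\QN)\xrightarrow{\ \alpha_G\ }R_G\longrightarrow\pi^G_{-m\orho}H\QN\longrightarrow0 .
\]
We read off $\alpha_G$ from \eqref{eq:H0}, using that $B^L$ is a sphere of dimension $m([Q:L]-1)-1$.

If $m\ge2$, then $B^L$ is connected for proper $L$ and empty for $L=Q$. Thus $\alpha_G$ is an isomorphism for proper $G$, and $\alpha_Q$ is the map $T_QX\to R_Q$, which we have seen is injective with cokernel $\F_2$. Hence $\upi_{1-m\orho}H\QN=0$ and $\upi_{-m\orho}H\QN\cong\infl{\F_2}$.

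If $m=1$, the only difference is that for $L\in\{I,J,K\}$ the space $B^L$ consists of two points, interchanged by $Q/L$. This does not affect $\alpha_e$ or $\alpha_C$. Nor does it affect $\alpha_Q$, since $Q/L$ acts trivially on $R_L$, so that the conjugation relations in \eqref{eq:H0} identify the two points. For $G\in\{I,J,K\}$, the two points $a,b$ of $B^G$ give
\[
\alpha_G\colon\Z\{a,b\}/(2a=2b)\longrightarrow\Z,\qquad a,b\longmapsto1,
\]
which is surjective with kernel $\F_2$. Hence $\upi_{1-\orho}H\QN\cong\phi_{IJK}^*\underline f$ and $\upi_{-\orho}H\QN\cong\infl{\F_2}$.
\end{proof}

\end{document}
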